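\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\ess}{\operatorname{spec}_{\rm ess}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title[Chihara's one-quarter conjecture]
{Spectra of Jacobi operators in the critical case. Chihara's one-quarter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Our aim is to determine which spectra are possible for Jacobi operators whose off-diagonal entries $a_n$ and diagonal entries $b_n$ satisfy $b_n\to\infty$ and $a_n^2/(b_nb_{n+1})\to1/4$. According to a conjecture of T.~S.~Chihara, the essential spectrum of such an operator is a half-line whenever it has a smallest point. We disprove this conjecture. For $a_n=n+1$, $b_n=2n+1+\cos\sqrt n$, the essential spectrum has infinitely many gaps. The proof extends D.~R.~Yafaev's construction of Jost solutions to an Ansatz built from Bloch functions. We then show that every closed set bounded from below is the essential spectrum of an arbitrarily slowly growing diagonal perturbation of the Laguerre operator. Moreover, every unbounded self-adjoint operator that is bounded from below and has simple spectrum is represented by a matrix of Chihara's class. Finally, for almost monotone $a_n$ and $b_n-a_{n-1}-a_n\to v_\infty$, we give a necessary and sufficient condition for the essential spectrum to be $[v_\infty,\infty)$.
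\end{abstract}

\maketitle

\section{Introduction}

\subsection{Jacobi operators and their spectral measures}

Two sequences $a_n>0$ and $b_n\in\R$, $n\in\Z_+=\{0,1,\ldots\}$, determine the equation
\begin{equation}\label{J}
a_{n-1}f_{n-1}+b_nf_n+a_nf_{n+1}=zf_n,
\end{equation}
where we put $a_{-1}=0$. Its solution for all $n\ge0$ with $f_0=1$ consists of polynomials $P_n(z)$. The left-hand side of \eqref{J} defines a symmetric operator $J_0$ on the finitely supported vectors of $\ell^2(\Z_+)$.

We use the following classical facts (see \cite{Akh,Ch-book}). The operator $J_0$ is essentially self-adjoint as soon as $\{P_n(z)\}\notin\ell^2(\Z_+)$ for one $z\in\mathbb C$. Essential self-adjointness is equivalent to the uniqueness of the measure $\rho$ for which the $P_n$ are orthonormal. In this case the closure $J=J_0^*$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(d\rho)$, and $\rho$ is the spectral measure of the vector $e_0=(1,0,\ldots)$. The essential spectrum $\ess J$ is then the set of accumulation points of the support of $\rho$.

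\subsection{The one-quarter class}

If $a_n\to a$ and $b_n\to b$, then $\ess J=[b-2a,b+2a]$ by the Blumenthal--Weyl theorem. Looking for an analogue on unbounded intervals, T.~S.~Chihara singled out the \emph{one-quarter class}
\begin{equation}\label{Q}
b_n\to\infty,\qquad \frac{a_n^2}{b_nb_{n+1}}\to\frac14 .
\end{equation}
It contains the Laguerre coefficients $a_n=n+1$, $b_n=2n+1$, for which the spectrum is $[0,\infty)$. For coefficients of power growth, \eqref{Q} is the critical case $b_n/(2\sqrt{a_{n-1}a_n})\to1$. The following problem goes back to \cite{Ch91,Ch03}; we state it in the form used by G.~\'Swiderski \cite{Sw}.

\begin{conjecture}[Chihara]
Let \eqref{Q} hold, and let $J_0$ be essentially self-adjoint. If $\ess J$ has a finite smallest point $\lambda_*$, then $\ess J=[\lambda_*,\infty)$.
\end{conjecture}

A companion question is which additional assumptions, if any are needed, guarantee this conclusion. It is convenient to write
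\begin{equation}\label{v}
b_n=a_{n-1}+a_n+v_n .
\end{equation}
The closest earlier result is in \cite{Sw}. It says that $\ess J=[v_\infty,\infty)$ if $a_n\to\infty$, $v_n\to v_\infty$ and
\begin{equation}\label{Sw}
\sum_n\max\{0,1-a_{n+1}/a_n\}<\infty,\qquad \sum_na_n^{-1}=\infty .
\end{equation}
Half-lines of absolutely continuous spectrum were obtained under other regularity conditions by S.~Naboko and S.~Simonov \cite{NS} and by G.~\'Swiderski and B.~Trojan \cite{ST}.

D.~R.~Yafaev \cite{Y} studied critical coefficients of the form $a_n=n^\sigma(1+\alpha/n+O(n^{-2}))$, $b_n=2n^\sigma(1+\beta/n+O(n^{-2}))$. He proved that the spectrum is discrete if $\sigma>3/2$ and $2\beta-2\alpha+\sigma\ne0$. He also exhibited families with $2\beta-2\alpha+\sigma=0$ and $2/3<\sigma\le2$ whose spectrum is $[0,\infty)$. The conjecture is not considered in \cite{Y}, but the method of that paper is our starting point.

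All these results agree with the conjecture, which, as far as we know, has remained open. Gaps in the essential spectrum have been constructed for other classes of unbounded Jacobi matrices; see, e.g., \cite{JNS,BJN}.

\section{Main results}

We first give explicit counterexamples and analyze them in detail. Then we describe all the spectra that can occur, and finally we state a positive result.

\subsection{Band spectra}

Suppose that
\begin{equation}\label{a}
a_n=n^\sigma\big(1+\alpha n^{-1}+O(n^{-2})\big),\qquad 2/3<\sigma<2,
\end{equation}
and that $b_n$ is given by \eqref{v} with
\begin{equation}\label{b}
v_n=q(x_n)+O(n^{-1}),\qquad x_n=X(n),\qquad X(t)=\frac{t^{1-\sigma/2}}{1-\sigma/2}.
\end{equation}
Here $q\in C^2(\R)$ is real and periodic. Clearly, \eqref{Q} holds.

Let us recall the Floquet theory (see \cite{East}) of the Hill equation
\begin{equation}\label{H}
-\psi''+q(x)\psi=z\psi .
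\end{equation}
Let $\Delta(z)$ be the trace of its monodromy matrix. The spectrum of the Hill operator in $L^2(\R)$ is the set $\Sigma=\Delta^{-1}([-2,2])\subset\R$, and it is bounded from below. The set $\mathcal T=\Delta^{-1}(\{-2,2\})$ is discrete, and $\Sigma\setminus\mathcal T$ is open in $\R$ and dense in $\Sigma$.

For $z$ in a small closed disc $D$ centered at a point $z_0\in\R\setminus\mathcal T$, equation \eqref{H} has solutions
\[
\psi_\pm(x,z)=e^{\pm i\xi(z)x}p_\pm(x,z),\qquad \psi_+\psi_-'-\psi_+'\psi_-=1 .
\]
The functions $\xi$ and $p_\pm$ are analytic in $z$, and $p_\pm$ are periodic in $x$. The number $\xi(z)$ is real exactly for $z\in\Sigma$. We set $\Pi=D$ if $z_0\notin\Sigma$, and $\Pi=D\cap\{\Im z\ge0\}$ if $z_0\in\Sigma$. The solutions are labelled so that $\Im\xi\ge0$ on $\Pi$.

\begin{theorem}\label{Jost}
Let \eqref{a}, \eqref{b} hold, and put $\varrho=\min\{3\sigma/2-1,\,1-\sigma/2\}$. For $z\in\Pi$, equation \eqref{J} with $n\ge1$ has a non-zero solution such that
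\begin{equation}\label{f}
f_n(z)=(-1)^nn^{-\sigma/4}e^{i\xi(z)x_n}\big(p_+(x_n,z)+O(n^{-\varrho})\big),\qquad n\to\infty,
\end{equation}
uniformly on $\Pi$. The functions $f_n(z)$ are continuous on $\Pi$ and analytic in its interior.
\end{theorem}

We call $\{f_n(z)\}$ the Jost solution and put
\[
\Omega(z)=(b_0-z)f_0(z)+a_0f_1(z).
\]
For $\lambda\in\Sigma\setminus\mathcal T$, we also put $I(\lambda)=\Im\big(\overline{\psi_+(x,\lambda)}\,\psi_+'(x,\lambda)\big)$. This number does not depend on $x$.

\begin{theorem}\label{Band}
Let \eqref{a}, \eqref{b} hold. Then:

$1^0$ The operator $J_0$ is essentially self-adjoint, $\ess J=\Sigma$, and $J$ has no singular continuous spectrum.

$2^0$ On $\Sigma\setminus\mathcal T$ the measure $\rho$ is absolutely continuous, with the positive continuous density $\pi^{-1}I(\lambda)|\Omega(\lambda)|^{-2}$.

$3^0$ Locally uniformly in $\lambda\in\Sigma\setminus\mathcal T$,
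\[
P_n(\lambda)=(-1)^nn^{-\sigma/4}\Big(I(\lambda)^{-1}\Im\big(\overline{\Omega(\lambda)}\,\psi_+(x_n,\lambda)\big)+O(n^{-\varrho})\Big).
\]
\end{theorem}

\begin{example}
Let
\[
a_n=n+1,\qquad b_n=2n+1+\varepsilon\cos\sqrt n,\qquad 0<|\varepsilon|\le1 .
\]
Both sequences are strictly increasing. Here $x_n=2\sqrt n$ and $q(x)=\varepsilon\cos(x/2)$, so \eqref{H} is a Mathieu equation. By Ince's theorem \cite{Ince}, all its spectral gaps are open. Hence $\ess J$ has a smallest point and infinitely many gaps. \emph{Thus Chihara's conjecture is false}, even for perturbations of the Laguerre operator of arbitrarily small norm.
\end{example}

\subsection{Arbitrary spectra}

If $v_n$ is allowed to be unbounded, however slowly, then every conceivable essential spectrum occurs.

\begin{theorem}\label{Sets}
Let $a_nn^{-\sigma}\to1$ with $0<\sigma<2$, and let $0<\omega_n\to\infty$. For every closed set $E\subset\R$ bounded from below, there is a sequence $v_n$ with $|v_n|\le\omega_n$ such that \eqref{Q} holds, $J_0$ is bounded from below and essentially self-adjoint, and $\ess J=E$.
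\end{theorem}

If the $a_n$ are not prescribed, then the whole operator can be prescribed. By a theorem of M.~Stone (see \cite[Chapter~4]{Akh}), every self-adjoint operator with simple spectrum is represented by a Jacobi matrix. We refine this as follows.

\begin{theorem}\label{All}
Let $A$ be an unbounded self-adjoint operator that is bounded from below and has simple spectrum. Then there are coefficients satisfying \eqref{Q} such that $J_0$ is essentially self-adjoint and $J$ is unitarily equivalent to $A$.
\end{theorem}

So, for Jacobi operators bounded from below, unboundedness is the only unitarily invariant consequence of \eqref{Q}.

\subsection{Classification}

Let us turn to the companion question. We call a sequence $a_n$ almost monotone if
\begin{equation}\label{mon}
\lim_{n\to\infty}\,\inf_{k\ge n}a_k/a_n=1 .
\end{equation}
This follows from the first condition in \eqref{Sw}. It also holds if $a_nn^{-\sigma}\to1$ for some $\sigma>0$.

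\begin{theorem}\label{Half}
Let $a_n\to\infty$ be almost monotone, and let $v_n\to v_\infty\in\R$. Then $J_0$ is essentially self-adjoint, and the following are equivalent:

$1^0$ $\ess J=[v_\infty,\infty)$;

$2^0$ $v_\infty\in\ess J$;

$3^0$ $\sup_n\,(n+1)\sum_{k\ge n}a_k^{-1}=\infty$ (the series is allowed to diverge).
\end{theorem}

This contains the result of \cite{Sw} quoted above and replaces the Carleman condition $\sum a_n^{-1}=\infty$ by the optimal one. If $a_nn^{-\sigma}\to1$, the Carleman condition means $\sigma\le1$, while $3^0$ means $\sigma<2$. Figure~1 collects our results for power-like $a_n$; for its second row, see also Remark~\ref{gaps}.

\begin{figure}[hbt]
\centering
\begin{tabular}{l|l}
Sequence $v_n$ & Essential spectrum\\ \hline
convergent & always a half-line\\ \hline
bounded & gaps of bounded length, possibly infinitely many\\ \hline
arbitrarily slow growth & every closed set bounded from below occurs\\ \hline
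\end{tabular}
\caption{The case $a_n=(n+1)^\sigma$, $2/3<\sigma<2$}
\end{figure}

\subsection{Scheme of the proofs}

The principle of \cite{Y} is to treat \eqref{J} as one treats a Schr\"odinger equation. One finds an Ansatz with a small remainder, divides by it, and solves a Volterra equation for the quotient. We use this principle in the following way.

A. The substitution $f_n=(-1)^ny_n$ turns \eqref{J} into $Ly=zy$, where
\begin{equation}\label{L}
(Ly)_n=-a_n(y_{n+1}-y_n)+a_{n-1}(y_n-y_{n-1})+v_ny_n .
\end{equation}
This is a Schr\"odinger operator discretized with the step $a_n^{-1/2}\to0$. Condition \eqref{Q} does not see a potential $v_n=o(a_n)$, but the spectrum does.

B. In place of the elementary Ansatz of \cite{Y}, we take the Bloch functions $\psi_\pm$ evaluated at the points $x_n$.

C. For $z$ in a gap, the Bloch functions have zeros, so we cannot divide by one of them. We make the multiplicative change of variables with the pair $\psi_\pm$, as in the method of variation of constants.

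D. In Theorems~\ref{Sets} and \ref{Half}, the comparison with differential operators is needed only on finite intervals. It is used there to count the zeros of $P_n$.

Steps A--C are carried out in Sect.~3 and step D in Sect.~4. Theorem~\ref{All} requires a separate construction on the spectral side, which is given in Sect.~5. The letters $C$ and $c$ denote various positive constants.

\section{Jost solutions}

\subsection{Preliminaries}

For a finitely supported $y$ and $f_n=(-1)^ny_n$, we have
\begin{equation}\label{form}
(J_0f,f)=\fq[y]:=\sum_{n\ge0}a_n|y_{n+1}-y_n|^2+\sum_{n\ge0}v_n|y_n|^2 .
\end{equation}
The next criterion is due to A.~Wouk \cite{Wouk}.

\begin{lemma}\label{sa}
If $v_n$ is bounded from below, then $J_0$ is essentially self-adjoint.
\end{lemma}

\begin{proof}
Let $\lambda<\inf v_n$ and $y_n=(-1)^nP_n(\lambda)$. By induction, the equation $Ly=\lambda y$ gives $y_{n+1}\ge y_n\ge1$. Hence $y\notin\ell^2(\Z_+)$.
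\end{proof}

In the rest of this section, \eqref{a} and \eqref{b} are assumed, $\kappa=\Im\xi(z)\ge0$, and all estimates are uniform in $z\in\Pi$.

\subsection{Ansatz and its remainder}

Set
\[
Q^\pm(t)=t^{-\sigma/4}\psi_\pm(X(t),z),\qquad Q_n^\pm=Q^\pm(n),\qquad E_n^\pm=n^{-\sigma/4}e^{\mp\kappa x_n}.
\]
Since $X'(t)=t^{-\sigma/2}$, we have
\begin{equation}\label{Q1}
(Q^\pm)'=t^{-3\sigma/4}\psi_\pm'(X)-\tfrac\sigma4\,t^{-\sigma/4-1}\psi_\pm(X).
\end{equation}
Differentiating once more and using \eqref{H}, we obtain
\begin{equation}\label{Q2}
\big(t^\sigma(Q^\pm)'\big)'=\big(q(X)-z+\tfrac{\sigma(4-3\sigma)}{16}\,t^{\sigma-2}\big)Q^\pm .
\end{equation}
The derivatives of $\psi_\pm$ of orders at most $4$ are $O(e^{\mp\kappa x})$, because $q\in C^2$. Also, $X^{(j)}(t)=O(t^{-j\sigma/2})$ for $j\ge1$, because $\sigma<2$. Therefore
\begin{equation}\label{Q3}
|(Q^\pm)^{(j)}(t)|\le Cn^{-j\sigma/2}E_n^\pm,\qquad |t-n|\le1,\quad 0\le j\le4,\quad n\ge2 .
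\end{equation}
Define the remainders and the Wronskian of the Ansatz by
\[
r_n^\pm=\big((L-z)Q^\pm\big)_n,\qquad W_n=a_n(Q_n^+Q_{n+1}^--Q_{n+1}^+Q_n^-).
\]

\begin{lemma}\label{rem}
Let $\delta=\min\{\sigma,2-\sigma\}$. Then $|r_n^\pm|\le Cn^{-\delta}E_n^\pm$, and $W_n\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
We omit the index $\pm$ and write
\begin{multline*}
a_n(Q_{n+1}-Q_n)-a_{n-1}(Q_n-Q_{n-1})\\
=\frac{a_n+a_{n-1}}2\,(Q_{n+1}-2Q_n+Q_{n-1})+(a_n-a_{n-1})\frac{Q_{n+1}-Q_{n-1}}2 .
\end{multline*}
By \eqref{a}, the two coefficients on the right equal $n^\sigma+O(n^{\sigma-1})$ and $\sigma n^{\sigma-1}+O(n^{\sigma-2})$. By Taylor's formula and \eqref{Q3}, the differences they multiply equal $Q''(n)+O(n^{-2\sigma}E_n)$ and $Q'(n)+O(n^{-3\sigma/2}E_n)$. Thus the whole expression is
\[
n^\sigma Q''(n)+\sigma n^{\sigma-1}Q'(n)+O\big((n^{-\sigma}+n^{-1})E_n\big).
\]
Now \eqref{Q2} and \eqref{b} give $|r_n|\le C(n^{-\sigma}+n^{-1}+n^{\sigma-2})E_n$. This proves the first claim, since $\delta\le1$.

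By \eqref{Q1}, we have $Q^+(Q^-)'-(Q^+)'Q^-=t^{-\sigma}$. Since $Q_{n+1}-Q_n=Q'(n)+O(n^{-\sigma}E_n)$, it follows that $W_n=a_nn^{-\sigma}+O(n^{-\sigma/2})$.
\end{proof}

\subsection{Volterra equation}

We regard $Q_n=(Q_n^+,Q_n^-)$ and $r_n=(r_n^+,r_n^-)$ as vectors in $\mathbb C^2$ and write $u\cdot w=u^+w^++u^-w^-$. Let $N$ be so large that $|W_n|\ge1/2$ for $n\ge N$.

\begin{lemma}\label{sub}
Suppose that vectors $u_n\in\mathbb C^2$ satisfy
\begin{equation}\label{u}
u_{n+1}-u_n=W_n^{-1}(u_n\cdot r_n)\,(-Q_n^-,Q_n^+),\qquad n\ge N .
\end{equation}
Then $y_n=u_n\cdot Q_n$ satisfies $(Ly)_n=zy_n$ for $n>N$. Moreover, $y_n=u_{n+1}\cdot Q_n$.
\end{lemma}

\begin{proof}
Multiplying \eqref{u} by $Q_n$ and by $Q_{n+1}$, we find that
\[
u_{n+1}\cdot Q_n=y_n,\qquad y_{n+1}=u_n\cdot Q_{n+1}+a_n^{-1}\,u_n\cdot r_n .
\]
In particular, $y_{n-1}=u_n\cdot Q_{n-1}$ for $n>N$. Substituting these expressions into \eqref{L}, we get $((L-z)y)_n=u_n\cdot r_n-u_n\cdot r_n=0$.
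\end{proof}

Equation \eqref{u} is satisfied by every solution of the Volterra equation
\begin{equation}\label{V}
u_n=(1,0)+\sum_{k\ge n}W_k^{-1}(u_k\cdot r_k)\,(Q_k^-,-Q_k^+).
\end{equation}
To solve it, we introduce the norms $|w|_n=|w^+|+e^{2\kappa x_n}|w^-|$ on $\mathbb C^2$.

\begin{lemma}\label{Vol}
If $N$ is large, then \eqref{V} has a solution for $n\ge N$ such that $|u_n-(1,0)|_n\le Cn^{-\varrho}$. The functions $u_n(z)$ are continuous on $\Pi$ and analytic in its interior.
\end{lemma}

\begin{proof}
By Lemma~\ref{rem}, $|u_k\cdot r_k|\le Ck^{-\delta}E_k^+|u_k|_k$. For $k\ge n$ we have $|(Q_k^-,-Q_k^+)|_n\le CE_k^-$, because $\kappa\ge0$ and $x_k\ge x_n$. Note that $E_k^+E_k^-=k^{-\sigma/2}$ and $\delta+\sigma/2=1+\varrho$. So the $k$-th term in \eqref{V} has norm $|\cdot|_n$ at most $Ck^{-1-\varrho}|u_k|_k$.

Since $\varrho>0$, we can choose $N$ with $C\sum_{k\ge N}k^{-1-\varrho}\le1/2$. Then the iterations of \eqref{V} converge in the norm $\sup_{n\ge N}|u_n|_n$ to a solution of norm at most $2$. Substituting this bound into \eqref{V} gives the required estimate. All series converge uniformly in $z$, which yields continuity and analyticity.
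\end{proof}

Put $f_n=(-1)^nu_n\cdot Q_n$ for $n\ge N$, and extend this sequence down to $n=0$ by equation \eqref{J}. It is not zero, because $u_n\ne0$ and $W_{n-1}\ne0$ for large $n$. By Lemma~\ref{Vol}, $|u_n\cdot Q_n-Q_n^+|\le Cn^{-\varrho}E_n^+$, which is \eqref{f}. Theorem~\ref{Jost} is proved.

\subsection{Spectral measure and orthogonal polynomials}

Let us prove Theorem~\ref{Band}. The operator $J_0$ is essentially self-adjoint by Lemma~\ref{sa}. If $z\in\Pi$ is not real, then $\kappa>0$, so $f(z)\in\ell^2(\Z_+)$ and $(J-z)f(z)=\Omega(z)e_0$. Hence $\Omega(z)\ne0$ and
\begin{equation}\label{m}
\int\frac{d\rho(\lambda)}{\lambda-z}=\frac{f_0(z)}{\Omega(z)} .
\end{equation}
If $z_0\notin\Sigma$, the right-hand side is meromorphic in a full neighborhood of $z_0$. Thus $z_0\notin\ess J$.

Now let $\lambda\in\Sigma\setminus\mathcal T$. The solutions $\psi_+$ and $\overline{\psi_+}$ have different Floquet multipliers, so $I(\lambda)\ne0$. For $y_n=(-1)^nf_n(\lambda)$, relations \eqref{Q1}, \eqref{Q3} and Lemmas~\ref{sub}, \ref{Vol} give
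\[
y_{n+1}-y_n=u_{n+1}\cdot(Q_{n+1}-Q_n)=n^{-3\sigma/4}\big(\psi_+'(x_n,\lambda)+o(1)\big).
\]
Together with \eqref{f}, this shows that $a_n\Im(\bar y_ny_{n+1})\to I(\lambda)$. By equation \eqref{J}, the left-hand side is independent of $n\ge0$. Evaluating it at $n=0$, we obtain
\begin{equation}\label{flux}
\Im\big(f_0(\lambda)\overline{\Omega(\lambda)}\big)=I(\lambda).
\end{equation}

Therefore $\Omega(\lambda)\ne0$. The function \eqref{m} extends continuously from the upper half-plane to $\Sigma\setminus\mathcal T$, where its imaginary part equals $I|\Omega|^{-2}\ne0$. The Stieltjes inversion formula now gives $2^0$. Part $1^0$ follows, since $\Sigma\setminus\mathcal T$ is dense in $\Sigma$ and the singular part of $\rho$ is carried by a countable set.

Finally, the sequence $I^{-1}\Im(\overline\Omega f_n)$ satisfies \eqref{J} for all $n\ge0$. By \eqref{flux}, it equals $1$ at $n=0$. So it coincides with $P_n(\lambda)$, and $3^0$ follows from \eqref{f}.

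\section{Zeros of orthogonal polynomials}

Here we prove Theorems~\ref{Sets} and \ref{Half}.

\subsection{Counting zeros}

The zeros of $P_n$ are the eigenvalues of the form \eqref{form} restricted to vectors supported in $\{0,\ldots,n-1\}$. We recall their well-known relation to the spectrum (cf. \cite[Chapter~II]{Ch-book}).

\begin{lemma}\label{zeros}
Let $J_0$ be essentially self-adjoint, and let $Z_n$ be the number of zeros of $P_n$ in a bounded interval $(\alpha,\beta)$.

$1^0$ If $Z_n$ is unbounded, then $[\alpha,\beta]$ meets $\ess J$.

$2^0$ If $Z_n$ has a bounded subsequence, then $(\alpha,\beta)$ does not meet $\ess J$.
\end{lemma}

\begin{proof}
Between any two zeros of $P_n$ there is a point of the support of $\rho$. This gives $1^0$. The Gauss quadrature measures, which are carried by the zeros of $P_n$, converge weakly to $\rho$. Hence every neighborhood of a point of the support contains a zero of $P_n$ for all large $n$. This gives $2^0$.
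\end{proof}

For a finite interval of integers $B$, set
\[
\fq_B[y]=\sum_{k,\,k+1\in B}a_k|y_{k+1}-y_k|^2+\sum_{k\in B}v_k|y_k|^2 .
\]
We call its eigenvalues on $\ell^2(B)$ the Neumann eigenvalues of $B$. The Dirichlet eigenvalues are those of its restriction to vectors vanishing at both ends of $B$.

\subsection{Deep wells}

In this subsection, $a_n$ and $\omega_n$ are as in Theorem~\ref{Sets}. We use widely separated wells, a familiar device for Schr\"odinger operators.

\begin{lemma}\label{well}
Fix $d>0$ and $\gamma\in\R$. For large $n$, put $h=a_n^{-1/2}$ and
\[
B=\{k:\ -1\le h(k-n)\le d+1\}.
\]
Let $v_k=\gamma$ if $0\le h(k-n)\le d$, and let $v_k=\omega_k$ for the other $k\in B$. Then, for each $i\ge1$, the $i$-th Dirichlet and Neumann eigenvalues of $B$ tend to $\gamma+(\pi i/d)^2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Since $\sqrt{a_n}=o(n)$, we have $a_k/a_n\to1$ and $\omega_k\to\infty$ uniformly in $k\in B$. To $y\in\ell^2(B)$ we assign the piecewise linear function $Y$ with $Y(h(k-n))=h^{-1/2}y_k$, extended by constants to $[-1,d+1]$. The first sum in $\fq_B[y]$ equals $(1+o(1))\int|Y'|^2dx$, and $\|y\|^2$ is a Riemann sum for $\int|Y|^2dx$.

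As trial vectors, take the values at the nodes of the functions $\sin(\pi jx/d)$, $1\le j\le i$, extended by zero outside $[0,d]$. By the min-max principle, the upper limit of the $i$-th Dirichlet eigenvalue is at most $\gamma+(\pi i/d)^2$. The Neumann eigenvalue does not exceed the Dirichlet one.

Conversely, consider the first $i$ orthonormal Neumann eigenvectors. Their eigenvalues are bounded and $v_k\ge\gamma$, so the corresponding functions $Y$ are bounded in $H^1(-1,d+1)$. From any subsequence we can extract one along which they converge uniformly and weakly in $H^1$. The limits are orthonormal in $L^2$. They vanish outside $[0,d]$ because $\omega_k\to\infty$, and so they lie in $H_0^1(0,d)$. By weak lower semicontinuity of $\int|Y'|^2dx$ and the min-max principle on $H_0^1(0,d)$, the lower limit of the $i$-th Neumann eigenvalue is at least $\gamma+(\pi i/d)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sets}]
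Decreasing $\omega_n$, we may assume that $\omega_n\le\sqrt{a_n}$. Then $|v_n|\le\omega_n$ implies \eqref{Q}. Choose a sequence $\lambda_j$, $j\ge1$, bounded from below, whose set of finite subsequential limits is $E$.

Apply Lemma~\ref{well} with $d=\pi/j$ and $\gamma=\lambda_j-j^2$. The first two limiting eigenvalues are $\lambda_j$ and $\lambda_j+3j^2$. So we can choose disjoint intervals $B_1,B_2,\ldots$, from left to right, such that:
\begin{itemize}
\item $|\lambda_j-j^2|\le\omega_k$ for $k\in B_j$;
\item the first Dirichlet and Neumann eigenvalues of $B_j$ differ from $\lambda_j$ by less than $1/j$;
\item the second Neumann eigenvalue of $B_j$ exceeds $\lambda_j+j$.
\end{itemize}
Outside these intervals we put $v_k=\omega_k$. Then $|v_k|\le\omega_k$ for all $k$, and
\begin{equation}\label{low}
\fq[y]\ge\sum_j\fq_{B_j}[y]+\sum_{k\notin\bigcup B_j}\omega_k|y_k|^2 .
\end{equation}
In particular, $\fq[y]\ge(\lambda+1)\|y\|^2$ for some $\lambda\in\R$.

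For this $\lambda$, put $y_n=(-1)^nP_n(\lambda)$ and $\chi_n=\max\{0,1-n/N\}$. Summation by parts and the equation $Ly=\lambda y$ give
\[
1\le\fq[\chi y]-\lambda\|\chi y\|^2=\sum_na_n(\chi_{n+1}-\chi_n)^2y_ny_{n+1}\le CN^{\sigma-2}\sum_{n\le N}y_n^2 .
\]
Letting $N\to\infty$, we see that $y\notin\ell^2(\Z_+)$. So $J_0$ is essentially self-adjoint.

Now let $n=1+\max B_j$, and let $\mathcal N_j(t)$ be the number of zeros of $P_n$ smaller than $t$. We claim that
\[
\#\{i\le j:\lambda_i+1/i<t\}\le\mathcal N_j(t)\le\#\{i\le j:\lambda_i-1/i<t\}+C(t),
\]
where $C(t)$ is independent of $j$. The lower bound follows by using the first Dirichlet eigenvectors of the $B_i$ as trial vectors. The upper bound follows from \eqref{low}, since only finitely many of the $\omega_k$ and of the higher Neumann eigenvalues lie below $t$.

Consequently, as $j\to\infty$, the number of zeros in a compact interval disjoint from $E$ stays bounded. The number of zeros in any neighborhood of a point of $E$ tends to infinity. By Lemma~\ref{zeros}, $\ess J=E$.
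\end{proof}

\subsection{Convergent case}

Put $S_n=\sum_{k\ge n}a_k^{-1}$ and $S=\sup_n(n+1)S_n$. The next lemma shows that condition $3^0$ of Theorem~\ref{Half} forces $a_n$ to be nearly constant on long intervals.

\begin{lemma}\label{flat}
Let \eqref{mon} hold and $S=\infty$. Then, for all $\varepsilon>0$ and $d>0$, there are arbitrarily large $n$ such that $|a_k/a_n-1|\le\varepsilon$ for $n\le k\le n+d\sqrt{a_n}$.
\end{lemma}

\begin{proof}
By \eqref{mon}, $a_k\ge(1-\varepsilon)a_n$ for large $n$ and all $k\ge n$. So, if the assertion fails, there are $n_0<n_1<\cdots$ such that the numbers $A_j=a_{n_j}$ satisfy
\[
A_{j+1}>(1+\varepsilon)A_j,\qquad n_{j+1}-n_j\le d\sqrt{A_j}.
\]
Also, $a_k\ge cA_j$ for $k\ge n_j$. Summing geometric series, we get
\[
n_{j+1}\le C\sqrt{A_j},\qquad S_{n_j}\le C\sum_{i\ge j}A_i^{-1/2}\le CA_j^{-1/2}.
\]
Thus $(n+1)S_n\le C$ for $n_j\le n<n_{j+1}$ and all $j$, which contradicts $S=\infty$.
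\end{proof}

\begin{proof}[Proof of Theorem~\ref{Half}]
Essential self-adjointness follows from Lemma~\ref{sa}. After a shift and a compact perturbation, we may assume that $v_n=0$. Then $J\ge0$ by \eqref{form}. Obviously, $1^0$ implies $2^0$.

Suppose that $S<\infty$. We recall the proof of the weighted Hardy inequality (cf. \cite{Muck}). We have $\sum_{k\ge n}a_k^{-1}S_k^{-1/2}\le2S_n^{1/2}$. So, for finitely supported $y$, the Schwarz inequality gives
\[
|y_n|^2\le2S_n^{1/2}\sum_{k\ge n}a_kS_k^{1/2}|y_{k+1}-y_k|^2 .
\]
Sum over $n$ and use $\sum_{n\le k}S_n^{1/2}\le2\sqrt{S(k+1)}$. This gives $\|y\|^2\le4S\fq[y]$, so $0\notin\ess J$. Thus $2^0$ implies $3^0$.

Suppose that $S=\infty$, and let $0<\alpha<\beta$. Fix $\varepsilon\in(0,1)$ with $\alpha/(1-\varepsilon)<\beta/(1+\varepsilon)$. Take $n$ from Lemma~\ref{flat}, and let $B=\{n,\ldots,n+N-1\}$ with $N=\lfloor d\sqrt{a_n}\rfloor$. By the min-max principle, the Neumann eigenvalues of $B$ lie between $1-\varepsilon$ and $1+\varepsilon$ times the numbers
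\[
4a_n\sin^2\frac{\pi i}{2N},\qquad i=0,\ldots,N-1 .
\]
For fixed $i$ and $d$, these numbers tend to $(\pi i/d)^2$ as $n\to\infty$. Choosing first $d$ and then $n$ large, we obtain arbitrarily many Neumann eigenvalues in $(\alpha,\beta)$.

The form $\fq$ on $\{0,\ldots,n+N-1\}$ differs by a form of rank at most two from an orthogonal sum containing $\fq_B$. So the number of zeros of $P_{n+N}$ in $(\alpha,\beta)$ is also unbounded. By Lemma~\ref{zeros}, $[\alpha,\beta]$ meets $\ess J$. This proves $1^0$.
\end{proof}

\begin{remark}\label{gaps}
Let $a_n\to\infty$ be almost monotone with $S=\infty$, and let $v_n$ be only bounded. Put $w=\limsup v_n-\liminf v_n$. Up to a constant and a compact operator, $J$ is a perturbation of norm at most $w/2$ of the operator with $v_n=0$. Hence $\ess J$ lies within Hausdorff distance $w/2$ of a half-line. It is therefore unbounded, and its gaps have length at most $w$. In particular, $\omega_n$ cannot be taken bounded in Theorem~\ref{Sets}.
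\end{remark}

\section{Operators with a prescribed spectral type}

Here we prove Theorem~\ref{All}. Adding a constant to $b_n$ preserves \eqref{Q}, so we may assume that $A\ge1$. Then $A$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(d\nu)$, where $\nu$ is a finite measure with unbounded support in $[1,\infty)$. Passing to an equivalent measure, we may assume that $\int e^\lambda d\nu<\infty$. We will construct a measure equivalent to $\nu$ whose recurrence coefficients satisfy \eqref{Q}.

\subsection{Stieltjes strings}

Let $\mu$ be a measure on $[1,\infty)$ with infinite support and finite moments, not necessarily normalized. Let $\phi_n$ be its orthonormal polynomials, $a_n,b_n$ their recurrence coefficients, and
\[
K_n(s,t)=\sum_{k\le n}\phi_k(s)\phi_k(t).
\]
Following Stieltjes (see the Appendix of \cite{Akh}), we set
\[
m_n=\phi_n(0)^2,\qquad l_n=\big(a_n\sqrt{m_nm_{n+1}}\big)^{-1},\qquad M_n=m_0+\cdots+m_n .
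\]
The sequence $(m_0,l_0,m_1,l_1,\ldots)$ is called the string of $\mu$. One thinks of masses $m_n$ joined by links of lengths $l_n$. Each of these numbers depends continuously on finitely many moments of $\mu$.

Since $\phi_n(0)=(-1)^n\sqrt{m_n}$, equation \eqref{J} at $z=0$ gives, for $n\ge1$,
\[
b_n=\frac1{m_n}\Big(\frac1{l_{n-1}}+\frac1{l_n}\Big),\qquad
\frac{a_n^2}{b_nb_{n+1}}=\frac1{(1+l_n/l_{n-1})(1+l_n/l_{n+1})} .
\]
Therefore \eqref{Q} holds and $J_0$ is essentially self-adjoint provided that
\begin{equation}\label{goal}
l_n/l_{n-1}\to1,\qquad m_nl_{n-1}\to0,\qquad M_n\to\infty .
\end{equation}

Let $\phi_n^*$ and $K_n^*$ be the polynomials and kernels of the measure $\lambda\,d\mu(\lambda)$. By the reproducing property, $K_n(\lambda,0)$ is a multiple of $\phi_n^*(\lambda)$. By the Christoffel--Darboux formula,
\[
\int\lambda K_n(\lambda,0)^2d\mu(\lambda)=-a_n\phi_n(0)\phi_{n+1}(0)=1/l_n .
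\]
Hence $\phi_n^*(0)^2=M_n^2l_n$. With $K_{-1}^*=0$, the string is thus recovered from the formulas
\begin{equation}\label{rec}
M_n=K_n(0,0),\qquad M_n^2l_n=K_n^*(0,0)-K_{n-1}^*(0,0).
\end{equation}

\subsection{Cutting a link}

Let $\mathcal M$ be the set of measures $(1+g)\nu$, where $g\ge0$ is a bounded Borel function with compact support. Every $\mu\in\mathcal M$ has an exponential moment, so it is determined by its moments. Since $\mu(\{0\})=0$, the point $0$ is not an eigenvalue of its Jacobi operator. Hence $M_n\to\infty$ for every $\mu\in\mathcal M$.

A \emph{cut} of the link $l_N$ replaces the entry $l_N$ of a string by the three entries
\[
\theta l_N,\quad 0,\quad(1-\theta)l_N,\qquad\text{where }0<\theta<1 .
\]
In other words, a zero mass is inserted into the link. The main observation is that a small weight added far out in the spectrum performs a cut approximately.

\begin{lemma}\label{cut}
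Let $\mu\in\mathcal M$. Suppose that a sequence is obtained from the string of $\mu$ by finitely many cuts of links with indices at least $N$. Then this sequence is a termwise limit of the strings of measures $\tilde\mu\in\mathcal M$, $\tilde\mu\ge\mu$, whose moments of orders at most $2N$ converge to those of $\mu$.
\end{lemma}

\begin{proof}
A cut is continuous with respect to termwise convergence. By induction, it suffices to treat one cut, and we may assume that it is made in the link $l_N$.

Consider first $\tilde\mu=\mu+w\delta_t$, where $t$ is in the support of $\nu$. This is a rank-one change of the Gram matrix. It yields the classical formula (cf. \cite{Uv})
\begin{equation}\label{Uv}
\tilde K_n(0,0)=K_n(0,0)-\frac{wK_n(0,t)^2}{1+wK_n(t,t)} .
\end{equation}
The same formula holds for $K_n^*$, with $w$ replaced by $wt$. Let $\varkappa$ be the leading coefficient of $\phi_N^*$. We take
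\[
w=(\theta^{-1}-1)\varkappa^{-2}t^{-2N-1}
\]
and let $t\to\infty$. The moments of $w\delta_t$ of orders at most $2N$ then tend to zero.

For fixed $n$, we have $K_n(0,t)^2/K_n(t,t)\to\phi_n(0)^2$, and similarly for $K_n^*$. The quantity $wK_n(t,t)$ tends to $0$ for $n\le N$ and to $\infty$ for $n>N$. By \eqref{Uv},
\[
\tilde K_n(0,0)\to M_n\quad(n\le N),\qquad \tilde K_n(0,0)\to M_{n-1}\quad(n>N).
\]
The quantity $wtK_n^*(t,t)$ tends to $0$, $\theta^{-1}-1$ and $\infty$ for $n<N$, $n=N$ and $n>N$, respectively. Hence
\[
\tilde K_n^*(0,0)\to
\begin{cases}
K_n^*(0,0),&n<N,\\
K_{N-1}^*(0,0)+\theta M_N^2l_N,&n=N,\\
K_{n-1}^*(0,0),&n>N.
\end{cases}
\]
By \eqref{rec}, these limits say precisely that the string of $\tilde\mu$ converges to the cut string.

It remains to replace $\delta_t$ by the normalized restriction of $\nu$ to $(t-\eta,t+\eta)$. The resulting measure belongs to $\mathcal M$, and its moments converge to those of $\tilde\mu$ as $\eta\to0$.
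\end{proof}

We also need an elementary way of subdividing a link.

\begin{lemma}\label{geom}
Let $0<h<\varepsilon l$. Then $l=h\theta+h\theta^2+\cdots+h\theta^r$ for some $r$ and $\theta>0$ with $|\theta-1|<\varepsilon$. Moreover, $h\theta^r$ can be made arbitrarily small.
\end{lemma}

\begin{proof}
For $r\ge l/h$, the equation has a unique positive root $\theta_r\le1$. As $r\to\infty$, this root decreases to $l/(l+h)\in(1-\varepsilon,1)$. In particular, $\theta_r^r\to0$.
\end{proof}

\subsection{Construction of the measure}

Let $n\ge1$ and $m_nl_{n-1}<\varepsilon$. We call the index $n$ \emph{$\varepsilon$-regular} if $|l_n/l_{n-1}-1|<\varepsilon$, and \emph{$\varepsilon$-ready} if $l_{n-1}<\varepsilon l_n$. Put $\mu_0=\nu$ and $N_0=1$. Choose $\varepsilon_0$ so large that $N_0$ is $\varepsilon_0$-ready for $\mu_0$, and let $\varepsilon_j=2^{-j}\varepsilon_0$.

We construct measures $\mu_0\le\mu_1\le\cdots$ in $\mathcal M$ and integers $N_0<N_1<\cdots$. The string of $\mu_j$ will have the following properties:
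\begin{itemize}
\item[(a)] $n$ is $\varepsilon_i$-regular whenever $N_i\le n<N_{i+1}$ and $i<j$;
\item[(b)] $N_j$ is $\varepsilon_j$-ready;
\item[(c)] $M_{N_i}>i$ for all $i\le j$.
\end{itemize}
In addition, the moments of $\mu_{j+1}-\mu_j$ of orders at most $2N_j$ will be smaller than $2^{-j}$.

Suppose that $\mu_j$ and $N=N_j$ have been found. Choose $N'>N$ with $M_{N'}>j+1$. By (b), we may subdivide the link $l_N$ according to Lemma~\ref{geom}, with $h=l_{N-1}$ and $\varepsilon=\varepsilon_j$. After these cuts, the index $N$ and the indices of the new zero masses are $\varepsilon_j$-regular. We make the last piece so short that the index of the next old mass is $\varepsilon_{j+1}$-ready, and hence also $\varepsilon_j$-ready.

Repeat this for the old links $l_{N+1},\ldots,l_{N'-1}$. Let $N_{j+1}$ be the new index of the old mass $m_{N'}$. The sequence obtained satisfies (a)--(c) with $j+1$ in place of $j$. These conditions are finitely many strict inequalities, so Lemma~\ref{cut} provides the required measure $\mu_{j+1}$.

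Let $\mu$ be the limit of the increasing sequence $\mu_j$. Since $N_j\to\infty$, all moments of $\mu$ are finite, and they are the limits of the moments of $\mu_j$. Thus the strings of $\mu_j$ converge termwise to the string of $\mu$. Passing to the limit in (a) and (c), we obtain \eqref{goal}.

So the recurrence coefficients of $\mu$ satisfy \eqref{Q}, the operator $J_0$ is essentially self-adjoint, and $\rho=\mu/\mu(\R)$. Finally, $\mu\ge\nu$, and $\mu$ is absolutely continuous with respect to $\nu$. The two measures are equivalent, and therefore $J$ is unitarily equivalent to $A$. Theorem~\ref{All} is proved.

\subsection{Comments}

The three negative results complement each other. Theorem~\ref{All} prescribes the operator completely, but gives no control of the growth or regularity of $a_n$. Theorem~\ref{Sets} keeps $a_n$ fixed and prescribes only the essential spectrum. Theorem~\ref{Band} shows that neither monotonicity of the coefficients, nor boundedness of $v_n$, nor absolute continuity on the bands restores the conjecture. The obstruction is the oscillation of $v_n$ on the scale of $\sqrt{a_n}$ sites, which condition \eqref{Q} cannot detect.

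\end{document}
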